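# Stable divisorial gonality is in NP: a proof from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender, van der Wegen and van der Zanden proved that deciding whether a graph has stable divisorial gonality at most $k$ is in NP. We give a short proof directly from the definitions. The certificate is a list of integers, and the verifier checks a single family of inequalities. The pigeonhole principle bounds the size of the integers. The proof also shows that a graph with $n$ vertices and $m$ edges has an optimal subdivision with $n^{O(m)}$ edges, improving the published bound $m^{O(mn)}$.

## 1. Introduction

Graphs are finite, connected and loopless, and may have parallel edges. The input graph $G$ has $n$ vertices and $m$ edges, and is given by its list of edges.

An *effective divisor* $D$ on a graph $H$ places $D(x)\in\mathbb Z_{\ge0}$ chips on each vertex $x$. Its *degree* is the total number of chips. *Firing* a set $A\subseteq V(H)$ moves one chip along every edge from $A$ to its complement. A firing is *legal* if no chip count becomes negative. The divisor $D$ *reaches* a vertex $q$ if some sequence of legal firings $A_1\subseteq A_2\subseteq\dots\subseteq A_t$, possibly empty, ends with a chip on $q$.

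The *divisorial gonality* $\operatorname{dgon}(H)$ is the least degree of an effective divisor that reaches every vertex of $H$. The *stable divisorial gonality* $\operatorname{sdgon}(G)$ is the minimum of $\operatorname{dgon}(H)$ over all subdivisions $H$ of $G$.

**Theorem** (Bodlaender, van der Wegen, van der Zanden [2]). *Deciding whether $\operatorname{sdgon}(G)\le k$, given a graph $G$ and an integer $k$, is in NP.*

The problem is NP-hard [6, Theorem 3.5], so it is NP-complete. Membership in NP is not obvious, because the definition puts no bound on the size of $H$.

### Previous work

The proof in [2] records the departures and arrivals of labelled chips. In the arXiv version these records must meet fourteen consistency requirements. An integer program then supplies edge lengths and waiting times, and an induction reconstructs the firing sequences. The proof relies on the invariance of rank under uniform subdivision [7] and on bounds for integer programs [9]. The journal version deduces that $m^{O(mn)}$ subdivisions suffice.

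The shortest alternative route I know comes from metric graphs. Van Dobben de Bruyn and Gijswijt [3, Theorem 5.1] refine the graph at the chips of a whole family of equivalent divisors, fix the resulting slopes, and solve cycle equations for new edge lengths. Van Dobben de Bruyn, Smit and van der Wegen [4, §3] remark that such a system is an NP certificate for *metric* gonality of fixed degree and rank, referring to [2] for details. They also sketch a size bound using basic feasible solutions. This route needs a theorem on rank-determining sets ([8], or [3, Lemma 2.6]) to show that the subdivision vertices are reached.

### What is new

1. We characterize $\operatorname{sdgon}(G)\le k$ by one family of inequalities on a graph with at most $n+k$ vertices (Proposition 3). The certificate records neither the movements of the chips nor their final positions.
2. We need no theorem on rank-determining sets. An edge that is not swept by chips can simply be shortened.
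3. The proof, in Sections 2 and 3, invokes no outside result. In particular, it uses no metric graphs and no theory of linear or integer programming.
4. The bound $m^{O(mn)}$ improves to $n^{O(m)}$. This is shown in Section 4, which is not needed for the Theorem.

Several ingredients are known ideas. Lemma 1 is the standard level-set argument [3, Lemma 2.3], and the idea of fixing slopes while varying lengths is taken from [3, 4]. As I recall, rounded slopes like those of Lemma 2 also occur in work of Amini and Esteves on degenerations of line bundles [1]. Lemma 4 is Dirichlet's pigeonhole argument, used in the spirit of Frank and Tardos [5].

## 2. The certificate

For $g\colon V(H)\to\mathbb Z$ put
$$\Delta g(x)=\sum_{e=xy}\bigl(g(x)-g(y)\bigr),$$
where the sum runs over the edges at $x$. Firing $A$ turns $D$ into $D-\Delta\mathbf 1_A$. Inequalities between functions are meant pointwise.

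**Lemma 1.** *An effective divisor $D$ on $H$ reaches $q$ if and only if $\Delta g\le D-\mathbf 1_q$ for some $g\colon V(H)\to\mathbb Z$. For any such $g$, the divisor $D$ also reaches every vertex $y$ that has a neighbour $x$ with $g(x)>g(y)$.*

*Proof.* If $D$ reaches $q$, let $g(x)$ count how often $x$ is fired.

Conversely, given $g$, put $g_t=\max(g-t,0)$ and $D_t=D-\Delta g_t$ for $t\in\mathbb Z$. If $g(x)\ge t$, then $\Delta g_t(x)\le\Delta g(x)\le D(x)$. Otherwise $\Delta g_t(x)\le0$. So every $D_t$ is effective.

As $t$ decreases from $\max g$ to $\min g$, the divisor $D_t$ goes from $D$ to $D-\Delta g\ge\mathbf 1_q$. The step from $D_t$ to $D_{t-1}$ fires the set $\{g\ge t\}$, and these sets grow. So $D$ reaches $q$. Finally, the step with $t=g(x)$ puts a chip on $y$. ∎

Let $K$ be a graph with *lengths* $\ell\colon E(K)\to\mathbb Z_{>0}$. Write $K_\ell$ for the subdivision that replaces each edge $e$ by a path of $\ell(e)$ edges. For $f\colon V(K)\to\mathbb Z$ put
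$$\Delta_\ell f(x)=\sum_{e=xy}\left\lceil\frac{f(x)-f(y)}{\ell(e)}\right\rceil .$$
We call the summands the *slopes* of $f$. Each edge has one slope in each direction.

**Lemma 2.** *Let $f,B\colon V(K)\to\mathbb Z$, and extend $B$ by zero to $K_\ell$. Then $\Delta_\ell f\le B$ if and only if $f$ extends to some $g\colon V(K_\ell)\to\mathbb Z$ with $\Delta g\le B$. In that case $g$ can be chosen strictly monotone on the path of every edge $e=xy$ with $|f(x)-f(y)|\ge\ell(e)$.*

*Proof.* Consider an edge $e=xy$, and put $L=\ell(e)$ and $d=f(x)-f(y)$. Extending $f$ along the path from $x$ to $y$ means choosing its successive drops $a_1,\dots,a_L\in\mathbb Z$, with sum $d$. At the $i$-th interior vertex, $\Delta g$ equals $a_{i+1}-a_i$. So the conditions at the interior vertices say exactly that
$$a_1\ge a_2\ge\dots\ge a_L .$$
The path then contributes $a_1\ge\lceil d/L\rceil$ to $\Delta g(x)$, and $-a_L\ge\lceil -d/L\rceil$ to $\Delta g(y)$. Both bounds are attained by splitting $d$ evenly, with every $a_i$ equal to $\lceil d/L\rceil$ or $\lfloor d/L\rfloor$. Summing over the edges at each vertex gives both implications. If $|d|\ge L$, the drops of the even split are all positive or all negative. ∎

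**Definition.** A *$k$-witness* for $G$ consists of

- a subdivision $K$ of $G$ with at most $k$ new vertices,
- an effective divisor $D$ on $K$ of degree at most $k$,
- lengths $\ell\colon E(K)\to\mathbb Z_{>0}$, and a function $f_q\colon V(K)\to\mathbb Z$ for each $q\in V(K)$,

such that $\Delta_\ell f_q\le D-\mathbf 1_q$ for every $q$. Written out, this says
$$\boxed{\ \sum_{e=xy}\left\lceil\frac{f_q(x)-f_q(y)}{\ell(e)}\right\rceil\le D(x)-\mathbf 1_q(x)\quad\text{for all }q,x\in V(K).\ }\tag{1}$$

**Proposition 3.** *We have $\operatorname{sdgon}(G)\le k$ if and only if $G$ has a $k$-witness.*

*Proof.* Suppose an effective divisor $D$ of degree at most $k$ reaches every vertex of a subdivision $H$ of $G$. Form $K$ from $H$ by suppressing the subdivision vertices that carry no chip. At most $k$ subdivision vertices remain, and $H=K_\ell$ for some $\ell$. Lemmas 1 and 2, with $B=D-\mathbf 1_q$, provide the functions $f_q$.

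Conversely, take a $k$-witness. As long as some edge $e=xy$ has $\ell(e)\ge2$ and $|f_q(x)-f_q(y)|<\ell(e)$ for all $q$, decrease $\ell(e)$ by one. The positive slopes on $e$ remain equal to $1$ and the other slopes do not increase, so (1) still holds. When this process stops, every edge $e=xy$ with $\ell(e)\ge 2$ satisfies $|f_q(x)-f_q(y)|\ge\ell(e)$ for some $q$.

Extend each $f_q$ to $K_\ell$ by Lemma 2. By Lemma 1, the divisor $D$ on $K_\ell$ reaches every $q\in V(K)$. Any other vertex of $K_\ell$ is interior to a path on which one of the extensions is strictly monotone. It therefore has a neighbour with a larger value, and Lemma 1 shows that it is reached too. Hence $\operatorname{sdgon}(G)\le\operatorname{dgon}(K_\ell)\le k$. ∎

## 3. Making the numbers small

**Lemma 4.** *Let $c$ be a positive integer. Consider a system of inequalities $a\cdot z\ge0$, in which every $a\in\mathbb Z^N$ has $\|a\|_1\le c$. If the system has a solution in positive integers, then it has one in $\{1,\dots,c^N\}^N$.*

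*Proof.* Take a positive integer solution $z$ with least coordinate sum. Let $M$ be its largest coordinate, and suppose $M>c^N$. Cut $[0,1)^N$ into $c^N$ half-open cubes of side $1/c$. For some integers $0\le i<j<M$, the fractional parts of the vectors $iz/M$ and $jz/M$ lie in the same cube. Rounding coordinatewise, put
$$z'=z-\left\lfloor\frac{jz}{M}\right\rfloor+\left\lfloor\frac{iz}{M}\right\rfloor=\Bigl(1-\frac{j-i}{M}\Bigr)z+\varepsilon,\qquad\text{where }\|\varepsilon\|_\infty<\frac1c .$$
For each inequality of the system, $a\cdot z'\ge a\cdot\varepsilon>-1$. Since $a\cdot z'$ is an integer, $z'$ is a solution.

In every coordinate $\lfloor iz/M\rfloor\le\lfloor jz/M\rfloor<z$, so $0<z'\le z$. A coordinate equal to $M$ has dropped by $j-i\ge1$. This contradicts the choice of $z$. ∎

**Proof of the Theorem.** We have $1\le\operatorname{sdgon}(G)\le n$, since one chip on every vertex suffices. So we may assume $1\le k\le n$. The certificate is a $k$-witness written in binary, with $K$ specified by the number of new vertices on each edge of $G$. It can be checked in time polynomial in its length. By Proposition 3, it remains to show that if a witness exists, then a short one exists.

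*All slopes in a $k$-witness lie in $[-k,k]$.* Let $e=xy$ be an edge with $f_q(x)>f_q(y)$. Sum (1) over the vertices of $A=\{v:f_q(v)\ge f_q(x)\}$. The right side is at most $k$. On the left, an edge inside $A$ contributes a term of the form $\lceil r\rceil+\lceil-r\rceil\ge0$. Each edge leaving $A$, including $e$, contributes a positive slope. Hence $0<(f_q(x)-f_q(y))/\ell(e)\le k$, which bounds both slopes on $e$.

Now add constants to the $f_q$ to make all their values positive. For each $q$ and each direction of each edge $e=xy$, let $s$ be the corresponding slope. Then
$$s\,\ell(e)-f_q(x)+f_q(y)\ge0. \tag{2}$$
Keep $K$, $D$ and the integers $s$ fixed, and regard (2) as a system in the unknowns $\ell(e)$ and $f_q(x)$. There are $N\le m+k+(n+k)^2$ unknowns, and each coefficient vector has $1$-norm at most $k+2$. By Lemma 4 there is a solution in positive integers that are at most $(k+2)^N$.

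By (2), each slope of this solution is at most the old slope $s$. So (1) still holds, and we have a $k$-witness whose numbers have $O(N\log(k+2))$ bits each. ∎

## 4. The number of subdivisions

Applying Lemma 4 to the lengths alone gives a better bound on the size of an optimal subdivision.

**Corollary 5.** *Let $n\ge2$ and $k=\operatorname{sdgon}(G)$. Then $G$ has a subdivision $H$ with $\operatorname{dgon}(H)=k$ and*
$$|E(H)|\le(m+k)\bigl(k(n+k)\bigr)^{m+k}=n^{O(m)}.$$

*Proof.* Take a $k$-witness, and view each edge of $K$ as two opposite arcs of the same length. Let $s_q(\alpha)\in[-k,k]$ be the slope of $f_q$ on the arc $\alpha$. Summing (2) around a simple directed cycle $C$, possibly of length two, gives
$$\sum_{\alpha\in C}s_q(\alpha)\,\ell(\alpha)\ge0 .$$
Taken over all $q$ and $C$, these inequalities form a system in the at most $m+k$ edge lengths. Each coefficient vector has $1$-norm at most $k(n+k)$. Lemma 4 gives a positive integer solution $\ell'$ with all values at most $(k(n+k))^{m+k}$.

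For each $q$, the arc weights $s_q(\alpha)\ell'(\alpha)$ admit no negative cycle. So we may define $f'_q(x)$ as the least weight of a walk from $x$ to $q$. For every arc $\alpha$ from $x$ to $y$ we then have
$$f'_q(x)-f'_q(y)\le s_q(\alpha)\,\ell'(\alpha).$$
No slope has increased, so $K$, $D$, $\ell'$ and the $f'_q$ form a $k$-witness. The proof of Proposition 3 turns it into the required $H$ without increasing any length. Finally, $k\le n\le m+1$ gives the estimate $n^{O(m)}$. ∎

This does not settle the question, asked in [2], whether polynomially many subdivisions always suffice.
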